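\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\advance\textwidth30mm \advance\hoffset-15mm
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\B{\mathcal{B}}
\newcommand\E{\mathcal{E}}
\newcommand\Ex{\mathbb{E}}
\newcommand\db{\bar\partial}

\begin{document}

\title[Sharp approximation theorems in high dimension]
{Sharp approximation theorems in the Dunkl setting: dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Jackson and sharp inverse inequalities in $L^p(\R^d)$,
$1<p<\infty$, with the Dunkl weight, with constants depending only on $p$ and
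on the order of smoothness. The weight enters only through an explicit power of
the generalized dimension in the step of the modulus of smoothness. In the
unweighted case we decide when the optimal step $\sqrt d/\sigma$ is admissible:
in the Jackson inequality if and only if $p\le2$, and in the inverse inequality
if and only if $p\ge2$. As a by-product, the Gaussian Bernstein--Markov
conjecture of Eskenazis and Ivanisvili is disproved for $1<p<2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
We write $(x,y)$ for the scalar product in $\R^d$ and $B_\rho$ for the closed ball of
radius $\rho$ about the origin. Fix a reduced root system $R$ with positive part
$R_+$, the group $G$ generated by its reflections $\sigma_a$, and a $G$-invariant
function $k\colon R\to[0,\infty)$. Put
\[
v_k(x)=\prod_{a\in R_+}|(a,x)|^{2k(a)},\quad d\mu_k=c_kv_k\,dx,\quad
d_k=d+2\sum_{a\in R_+}k(a),\quad \lambda_k=\frac{d_k}2-1,
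\]
where $c_k$ makes $e^{-|x|^2/2}d\mu_k$ a probability measure. We assume $d_k>1$.
The norm of the complex space $L^p=L^p(\R^d,d\mu_k)$ is $\|\cdot\|_p$, and the Dunkl
Laplacian is
\begin{equation}\label{lap}
\Delta_kf=v_k^{-1}\operatorname{div}(v_k\nabla f)
-\sum_{a\in R_+}k(a)|a|^2\,\frac{f(x)-f(\sigma_ax)}{(a,x)^2}.
\end{equation}

Let $\B^\sigma\subset L^p$ consist of the entire functions of spherical exponential
type at most $\sigma$, and let $E_\sigma(f)_p$ be the distance from $f$ to $\B^\sigma$.
The modulus of smoothness of order $r>0$ is
\[
\omega_r(f,\delta)_p=\sup_{0<t\le\delta}\|(I-T^t)^{r/2}f\|_p,
\]
where $T^t$ is the Dunkl spherical mean (see Section~\ref{sec2}). Throughout,
\[
1<p<\infty,\qquad p'=\frac p{p-1},\qquad s=\max(p,2),\qquad q=\min(p,2).
\]
\emph{The constants hidden in $\lesssim$ and $\asymp$ depend only on $p$ and $r$.}

\subsection{Sharp Jackson and inverse inequalities}
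Gorbachev, Ivanov and Tikhonov \cite[Theorem~1.1]{GIT20} proved that, for $n\in\mathbb N$,
\begin{gather}
\frac1{n^r}\biggl(\sum_{j=1}^nj^{sr-1}E_j^s(f)_p\biggr)^{1/s}
\le C\,\omega_r\Bigl(f,\frac1n\Bigr)_p,\label{old1}\\
\omega_r\Bigl(f,\frac1n\Bigr)_p\le
\frac C{n^r}\biggl\{\biggl(\sum_{j=1}^nj^{qr-1}E_j^q(f)_p\biggr)^{1/q}+\|f\|_p\biggr\}.\label{old2}
\end{gather}
Such estimates go back to Timan \cite{Tim58,Tim66}; see \cite{DD05,DDT08,DP11} for
other settings. The proof in \cite{GIT20} uses a Littlewood--Paley decomposition with
compactly supported multipliers, and $C$ depends on $d$, $R$ and $k$ in an unspecified
way. Our aim is to control this dependence and, where possible, to remove it. Set
\[
\E_\vartheta(f,\sigma)_p=\frac1{\sigma^r}
\biggl(\int_0^\sigma u^{\vartheta r-1}E_u^\vartheta(f)_p\,du\biggr)^{1/\vartheta},
\qquad \gamma=\frac1\pi\arcsin\Bigl|1-\frac2p\Bigr|<\frac12 .
\]

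\begin{theorem}\label{thm1}
Let $1<p<\infty$ and $r>0$. For all $d$, $R$, $k$, all $f\in L^p$ and $\sigma>0$,
\begin{equation}\label{main}
\E_s(f,\sigma)_p\lesssim\omega_r\Bigl(f,\frac{d_k^{1/2+\gamma}}\sigma\Bigr)_p,
\qquad
\omega_r\Bigl(f,\frac{d_k^{1/2-\gamma}}\sigma\Bigr)_p\lesssim\E_q(f,\sigma)_p .
\end{equation}
\end{theorem}

Since $E_u(f)_p$ is nonincreasing in $u$ and at most $\|f\|_p$, Theorem~\ref{thm1} and
\eqref{doubling} below give \eqref{old1} with $C\lesssim d_k^{r(1/2+\gamma)}$ and
\eqref{old2} with $C\lesssim1$.

For $p=2$ both steps in \eqref{main} equal $\sqrt{d_k}/\sigma$, and it is natural to ask
whether $\gamma$ can always be replaced by zero. The answer is negative, and in the
unweighted case it can be given for each inequality and each $p$.

\begin{theorem}\label{thm2}
Let $k\equiv0$, $1<p<\infty$ and $r>0$.

\textup{(1)} The inequality
$\E_s(f,\sigma)_p\le C\,\omega_r(f,\sqrt d/\sigma)_p$
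holds with $C$ independent of $d$, $f$ and $\sigma$ if and only if $p\le2$.

\textup{(2)} The inequality
$\omega_r(f,\sqrt d/\sigma)_p\le C\,\E_q(f,\sigma)_p$
holds with $C$ independent of $d$, $f$ and $\sigma$ if and only if $p\ge2$.
\end{theorem}

\begin{remark}
The order $\sqrt d$ cannot be improved for any $p$. Take
$g=e^{i(\xi,x)}\eta(\varepsilon x)$ with a Schwartz function $\eta\ne0$, and let
$\varepsilon\to0$. Then $E_u(g)_p/\|g\|_p$ tends to $1$ for $u<|\xi|$ and to $0$ for
$u>|\xi|$. Also $\omega_r(g,\delta)_p/\|g\|_p$ tends to
$\sup_{t\le\delta}(1-j_{\lambda_0}(t|\xi|))^{r/2}$, where $j_\lambda$ is the normalized
Bessel function. Now $1-j_{\lambda_0}(t)\le t^2/(2d)$, with asymptotic equality as
$t\to0$. The choice $|\xi|=2\sigma$ excludes steps of smaller order in (1), and
$\xi\to0$ excludes steps of larger order in (2).
\end{remark}

\subsection{Dimension-free Jackson and Bernstein inequalities}
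The positive statements of Theorem~\ref{thm2} come from the next result. Its second
part also covers a large class of Dunkl weights.

\begin{theorem}\label{thm3}
\textup{(1)} If $k\equiv0$ and $1<p\le2$, then for $t,\sigma>0$
\[
E_\sigma(e^{t\Delta}f)_p\le e^{-t\sigma^2/p'}\|f\|_p,\qquad
E_\sigma(f)_p\le p'\sigma^{-2}\|\Delta f\|_p,
\]
where $f\in L^p$ and, in the second inequality, $\Delta f\in L^p$.

\textup{(2)} Let $2\le p<\infty$, $k(R)\subset\{0\}\cup[1,\infty)$ and $K=\max k$. Then
\[
\|\Delta_kg\|_p\le e\bigl((p-1)(1+2K)^2+2Kp^2\bigr)\sigma^2\|g\|_p,\qquad g\in\B^\sigma,
\]
and $\omega_r\bigl(f,\sqrt{d_k}/((1+K)\sigma)\bigr)_p\lesssim\E_q(f,\sigma)_p$ for all
$f\in L^p$.
\end{theorem}

The negative statements reflect the following fact: for $p<2$ and large $d$, the
location of the spectrum of a function does not restrict its approximate eigenvalues.

\begin{theorem}\label{thm4}
Let $1<p<2$, $\lambda,\varepsilon>0$, and let $J\subset(0,\infty)$ be a nonempty open
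interval. For every sufficiently large $d$ there is a Schwartz function $g\ne0$ on $\R^d$
such that
\[
\operatorname{supp}\widehat g\subset\{\xi\colon|\xi|^2\in J\},\qquad
\|\Delta g+\lambda g\|_{L^p(\R^d)}\le\varepsilon\|g\|_{L^p(\R^d)}.
\]
\end{theorem}

The closest earlier results concern polynomials. Let $\gamma_d$ be the standard Gaussian
measure on $\R^d$. Eskenazis and Ivanisvili \cite{EI20a} conjectured that
\begin{equation}\label{EI}
\|\nabla P\|_{L^p(\gamma_d)}\le C_p\sqrt{\deg P}\,\|P\|_{L^p(\gamma_d)}
\end{equation}
for all $d$ and all polynomials $P$. They proved it with $(\deg P)^{1/2+\gamma}$ in place
of $\sqrt{\deg P}$; see \cite{EI20b} for the Hamming cube. The exponent $\gamma$ in
Theorem~\ref{thm1} is theirs, and so is the use of conformal maps to obtain it. Kosov
\cite{Kos26} proved \eqref{EI} for even $p$. Chen, Chewi, Lu and Zhang \cite{CCLZ26}
proved it for all $p\ge2$ by passing to complex Gaussian variables, and left the range
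$1<p<2$ open.

For $k\equiv0$, the Bernstein inequality of Theorem~\ref{thm3}\,(2), with another constant
depending only on $p$, follows from \cite{CCLZ26} by the scaling argument at the end of
Section~\ref{sec7}. Our proof, which allows weights, was prompted by their use of complex
variables. Theorem~\ref{thm3}\,(1) is dual to a Euclidean form, for exponents $p'\ge2$,
of the scalar heat smoothing conjecture of Mendel and Naor \cite{MN14}, and
Theorem~\ref{thm4} shows that this Euclidean form fails for exponents below $2$. I have
not found either result in the literature.

\begin{corollary}\label{cor}
For $1<p<2$, inequality \eqref{EI} fails for every constant $C_p$ independent of $d$.
\end{corollary}

Two questions are not settled here. The first is whether the positive statements of
Theorem~\ref{thm2} hold for all Dunkl weights. The second is the growth of the best
constants in the ranges where Theorem~\ref{thm2} is negative. We show only that they tend
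to infinity and are $O(d^{r\gamma})$.

\subsection{Structure of the paper}
Section~\ref{sec2} collects known facts. In Section~\ref{sec3} we reduce the sharp
inequalities to one estimate of Jackson type and one of Bernstein type, with no
dependence on the dimension. Theorem~\ref{thm1} is proved in Section~\ref{sec4}, and
Theorem~\ref{thm3} in Sections~\ref{sec5} and~\ref{sec6}. Section~\ref{sec7} contains the
counterexample and the remaining proofs.

\section{Elements of Dunkl harmonic analysis}\label{sec2}

The Dunkl transform $\mathcal F_k$ is unitary on $L^2$ and is an automorphism of the
Schwartz space $\mathcal S$. Put $A=-\Delta_k$. Then $m(A)$ is the Dunkl multiplier with
symbol $m(|y|^2)$, and we write $H_t=e^{-tA}$. The operator $T^t$ has the symbol
$j_{\lambda_k}(t|y|)$, where
\[
j_{\lambda_k}(t)=\sum_{n\ge0}\frac{(-t^2/4)^n}{n!\,(d_k/2)_n}.
\]
Operator norms on $L^p$ are denoted by $\|\cdot\|$, and $\langle f,g\rangle=\int fg\,d\mu_k$.

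\begin{proposition}[\cite{Ros03,GIT19}]\label{prop-T}
\textup{(1)} $T^t$ is a contraction on $L^p$ for $1\le p\le\infty$, and $T^tf(x)$ is the
integral of $f$ against a probability measure carried by $\bigcup_{g\in G}(gx+B_t)$.

\textup{(2)} $\B^\sigma$ is the closed subspace of those $f\in L^p$ for which the
distribution $\mathcal F_kf$ is supported in $B_\sigma$. Such $f$ satisfy
$|f(z)|\le C_fe^{\sigma|\operatorname{Im}z|}$ on $\C^d$.
\end{proposition}

If $\kappa\in L^1$ is radial, the multiplier with symbol $\mathcal F_k\kappa$ equals
$\int\kappa(x)T^{|x|}\,d\mu_k(x)$, so its norm is at most $\|\kappa\|_1$. In particular,
\begin{equation}\label{heat}
H_\tau=\Ex\,T^{\sqrt{2\tau}\,|X|},\qquad \Ex|X|^2=d_k,\quad \Ex|X|^4=d_k(d_k+2),
\end{equation}
where $X$ has the law $e^{-|x|^2/2}d\mu_k$. As $\tau\to\infty$, $H_\tau\to0$ strongly in
$L^2$, and hence in $L^p$. Another consequence is that
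\begin{equation}\label{semi}
\|m(A)\|\le C\max_{i\le N}\,\sup_{u\ge0}\,(1+u)^N|m^{(i)}(u)|
\end{equation}
for smooth rapidly decreasing $m$. Here $C$ and $N$ depend on the weight; they will
disappear in limits. The space $\B^\sigma$ is invariant under $H_t$ and $A$, and
\eqref{semi}, applied to $u^n\chi(u)$ with smooth cut-offs $\chi$, shows that $A$ is bounded
on $\B^\sigma$ with spectral radius at most $\sigma^2$. Finally, integrating Bessel's
equation twice, we get
\begin{equation}\label{St}
I-T^t=\frac{t^2}{2d_k}\,AS_t,\qquad
S_t=\frac{2d_k}{t^2}\int_0^tv^{1-d_k}\int_0^vu^{d_k-1}T^u\,du\,dv,\qquad \|S_t\|\le1 .
\end{equation}

\begin{proposition}[\cite{Cow83,LP95}]\label{prop-sg}
Let $L\ge0$ be an injective self-adjoint operator on $L^2$ such that $e^{-tL}$ preserves
positivity and is a contraction on $L^1$ and $L^\infty$.

\textup{(1)} There is a sector $\Sigma=\{|\arg z|<\psi\}$, with $\psi<\pi/2$ depending only
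on $\max(p,p')$, such that $\|m(L)\|\lesssim\sup_\Sigma|m|$ for all bounded holomorphic
$m$ on $\Sigma$.

\textup{(2)} $e^{-zL}$ is a holomorphic family of contractions on $L^p$ in the sector
$|\arg z|<\arccos|1-2/p|=\pi(\frac12-\gamma)$.
\end{proposition}

This applies to $A$, $I-T^t$ and $I-H_\tau$. On $\Sigma$ we have
$|1-e^{-z}|\asymp\min(1,|z|)$ and $|e^{-z}|\le e^{-c|z|}$ with $c=c(p)>0$. If the $m_j$ are
holomorphic and $\sum_j|m_j|\lesssim1$ on $\Sigma$, then
\begin{equation}\label{LP}
\Bigl(\sum_j\|m_j(A)f\|_p^s\Bigr)^{1/s}\lesssim\|f\|_p,\qquad
\Bigl\|\sum_jm_j(A)f_j\Bigr\|_p\lesssim\Bigl(\sum_j\|f_j\|_p^q\Bigr)^{1/q}.
\end{equation}
Indeed, $\|\sum\pm m_j(A)\|\lesssim1$ for all signs and $L^p$ has cotype $s$. This gives the
first inequality, and the second is dual to the first for $p'$.

\section{Moduli of smoothness and the heat semigroup}\label{sec3}

Put $\alpha=r/2$ and $\Omega_r(f,\delta)=\|(I-H_{\delta^2})^\alpha f\|_p$.

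\begin{proposition}\label{prop-mod}
For $f\in L^p$ and $\delta,\lambda>0$ we have
$\omega_r(f,\sqrt{d_k}\,\delta)_p\asymp\Omega_r(f,\delta)$ and
\begin{equation}\label{doubling}
\omega_r(f,\lambda\delta)_p\lesssim\max(1,\lambda^r)\,\omega_r(f,\delta)_p .
\end{equation}
\end{proposition}

\begin{proof}
The analogue of \eqref{doubling} for $\Omega_r$ follows from Proposition~\ref{prop-sg}\,(1)
applied to $\bigl((1-e^{-\lambda^2\delta^2z})/(1-e^{-\delta^2z})\bigr)^\alpha$. So only the
equivalence needs proof.

Let $\tau=\delta^2$, $\kappa_t=1+t^2/(d_k\tau)$, and let $Q_t=(I-T^t)(I-H_\tau)^{-1}$. This
multiplier has a bounded, almost everywhere positive symbol. By \eqref{St},
\[
Q_t=I-T^t+\frac{t^2}{2d_k\tau}\,S_t\,\varphi(\tau A),\qquad\varphi(z)=\frac z{e^z-1},
\]
so $\|Q_t\|\lesssim\kappa_t$. Proposition~\ref{prop-sg}\,(1), for $I-T^t$ and for
$I-H_\tau$, gives $\|Q_t^{iu}\|\lesssim e^{\pi|u|}$ for $u\in\R$. Apply the three lines
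theorem to $e^{z^2}\langle Q_t^zg,h\rangle$, first for $g\in L^2\cap L^p$ and
$h\in L^2\cap L^{p'}$. We obtain
\begin{equation}\label{Q}
\|Q_t^\beta\|\le C(p,\beta)\kappa_t^\beta\quad(\beta>0),\qquad
\|Q_tg\|_p\lesssim\|g\|_p^{1-1/\alpha}\|Q_t^\alpha g\|_p^{1/\alpha}\quad(\text{if }\alpha\ge1).
\end{equation}
Take $g=(I-H_\tau)^\alpha f$, so that $Q_t^\alpha g=(I-T^t)^\alpha f$. The first estimate in
\eqref{Q} gives $\omega_r(f,\sqrt{d_k}\,\delta)_p\lesssim\|g\|_p=\Omega_r(f,\delta)$.

Conversely, $g=\Ex\,Q_tg$ with $t=\sqrt{2\tau}\,|X|$, and $\Ex\kappa_t^2\le17$, by
\eqref{heat}. The event $t>\Lambda\sqrt{d_k}\,\delta$ therefore contributes
$\lesssim\Lambda^{-2}\|g\|_p$ to this expectation. For a large $\Lambda=\Lambda(p)$ we get
\[
\|g\|_p\le2\sup\{\|Q_tg\|_p\colon t\le\Lambda\sqrt{d_k}\,\delta\}.
\]
Use the second estimate in \eqref{Q} if $\alpha\ge1$, and $Q_t=Q_t^{1-\alpha}Q_t^\alpha$ if
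$\alpha<1$. In both cases $\Omega_r(f,\delta)\lesssim\omega_r(f,\Lambda\sqrt{d_k}\,\delta)_p$.
It remains to replace $\delta$ by $\delta/\Lambda$ and to use the analogue of
\eqref{doubling} for $\Omega_r$.
\end{proof}

The next proof follows the scheme of \cite{DD05,DDT08}, with holomorphic multipliers in
place of compactly supported ones.

\begin{proposition}\label{prop-red}
Let $\Lambda>0$.

\textup{(1)} If $E_\sigma(H_{\Lambda^2/\sigma^2}f)_p\le\frac23\|f\|_p$ for all $f$ and $\sigma$,
then $\E_s(f,\sigma)_p\lesssim\omega_r(f,\Lambda\sqrt{d_k}/\sigma)_p$.

\textup{(2)} If $\|Ag\|_p\le\Lambda^2\sigma^2\|g\|_p$ for all $\sigma$ and $g\in\B^\sigma$, then
$\omega_r(f,\sqrt{d_k}/(\Lambda\sigma))_p\lesssim\E_q(f,\sigma)_p$.
\end{proposition}

\begin{proof}
Let $n=\lfloor\alpha\rfloor+1$, $\sigma_j=2^{-j}\sigma$ and $b_j(z)=(1-e^{-4^j\tau z})^n$, where
$\tau=\Lambda^2/\sigma^2$ in (1) and $\tau=(\Lambda\sigma)^{-2}$ in (2).

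(1) Let $t=4^j\tau=\Lambda^2/\sigma_j^2$. Since $H_t$ preserves $\B^{\sigma_j}$, the hypothesis
gives $E_{\sigma_j}(H_tf)_p\le\frac23E_{\sigma_j}(f)_p$, whence
$E_{\sigma_j}(f)_p\le3E_{\sigma_j}((I-H_t)f)_p$. Iterating, we get
$E_{\sigma_j}(f)_p\le3^n\|b_j(A)f\|_p$. The functions
$m_j=4^{-j\alpha}b_j(z)(1-e^{-\tau z})^{-\alpha}$ satisfy, on $\Sigma$,
\[
\sum_{j\ge1}|m_j(z)|\lesssim
\sum_{j\ge1}\frac{\min(1,4^j\tau|z|)^n}{4^{j\alpha}\min(1,\tau|z|)^\alpha}\lesssim1 .
\]
By \eqref{LP},
\[
\E_s(f,\sigma)_p\lesssim\Bigl(\sum_{j\ge1}2^{-jrs}\|b_j(A)f\|_p^s\Bigr)^{1/s}
\lesssim\Omega_r(f,\Lambda/\sigma),
\]
and Proposition~\ref{prop-mod} applies.

(2) Put $b_{-1}=0$ and $m_j=4^{j\alpha}(1-e^{-\tau z})^\alpha(1-b_{j-1}/b_j)$ for $j\ge0$. On
$\Sigma$ we have $|m_0|\lesssim1$ and
$|m_j|\lesssim(4^j\tau|z|)^\alpha e^{-c4^{j-1}\tau|z|}$ for $j\ge1$, so $\sum|m_j|\lesssim1$.
Moreover,
\[
\sum_{j=0}^Nm_j(A)\,2^{-jr}b_j(A)f=b_N(A)(I-H_\tau)^\alpha f\to(I-H_\tau)^\alpha f .
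\]
Thus \eqref{LP} gives
\begin{equation}\label{march}
\Omega_r\Bigl(f,\frac1{\Lambda\sigma}\Bigr)\lesssim
\Bigl(\sum_{j\ge0}2^{-jrq}\|b_j(A)f\|_p^q\Bigr)^{1/q}.
\end{equation}
Since $\|(I-H_t)h\|_p\le t\|Ah\|_p$, the hypothesis yields
$\|b_j(A)h\|_p\le4^{(j-i)n}\|h\|_p$ for $h\in\B^{\sigma_i}$. Let $g_i\in\B^{\sigma_i}$ be the best
approximant of $f$. Write $f=(f-g_j)+\sum_{i=j}^{N-1}(g_i-g_{i+1})+g_N$ and let $N\to\infty$.
As $\|g_N\|_p\le2\|f\|_p$, we obtain
\[
2^{-jr}\|b_j(A)f\|_p\lesssim\sum_{i\ge j}2^{(j-i)(2n-r)}\,2^{-ir}E_{\sigma_{i+1}}(f)_p .
\]
By Young's inequality, the right-hand side of \eqref{march} is
\[
\lesssim\Bigl(\sum_{i\ge0}2^{-irq}E^q_{\sigma_{i+1}}(f)_p\Bigr)^{1/q}\lesssim\E_q(f,\sigma)_p.
\]
Proposition~\ref{prop-mod} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec4}

By Proposition~\ref{prop-red} and \eqref{doubling}, it suffices to prove two lemmas.

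\begin{lemma}
If $t=5\max(p,p')\,d_k^{2\gamma}\sigma^{-2}$, then $E_\sigma(H_tf)_p\le\frac23\|f\|_p$.
\end{lemma}

\begin{proof}
Let $V$ be the multiplier with the de la Vall\'ee Poussin symbol
\[
\chi=\frac1{\mu_k(B_{\sigma/4})}\int_{B_{\sigma/4}}T^{|x|}\mathbf 1_{B_{3\sigma/4}}\,d\mu_k(x).
\]
By Proposition~\ref{prop-T}\,(1), $0\le\chi\le1$, $\chi=1$ on $B_{\sigma/2}$, and $\chi=0$ outside
$B_\sigma$. In particular $VL^p\subset\B^\sigma$. The kernel of $V$ is
$\mathcal F_k\mathbf 1_{B_{\sigma/4}}\cdot\mathcal F_k\mathbf 1_{B_{3\sigma/4}}/\mu_k(B_{\sigma/4})$,
whose $L^1$ norm is at most $3^{d_k/2}$ by the Cauchy--Schwarz inequality. Hence
$(I-V)H_u$ has norm at most $3^{d_k}$ on $L^1$ and $L^\infty$, and at most $e^{-u\sigma^2/4}$ on
$L^2$. By interpolation,
\[
E_\sigma(H_uf)_p\le e^{-d_k}\|f\|_p\qquad\text{for }u\ge t_0:=5\max(p,p')\,d_k\sigma^{-2}.
\]

Let $\|f\|_p=\|h\|_{p'}=1$, where $h$ annihilates $\B^\sigma$. Consider
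$\phi=\log|\langle H_zf,h\rangle|$ as a function of $w=(z/t_0)^{1/(1-2\gamma)}$. By
Proposition~\ref{prop-sg}\,(2), it is subharmonic and nonpositive for
$\operatorname{Re}w>0$. Also $\phi\le-d_k$ on $[1,\infty)$. The harmonic measure of this
slit in the half-plane is $\frac2\pi\operatorname{Re}\arcsin w$. Hence
$\phi\le-\frac2\pi d_kw$ for $0<w\le1$. The point $z=t$ corresponds to $w=1/d_k$, and
$e^{-2/\pi}<\frac23$. Take the supremum over $h$.
\end{proof}

\begin{lemma}
If $g\in\B^\sigma$, then $\|Ag\|_p\le e^7d_k^{2\gamma}\sigma^2\|g\|_p$.
\end{lemma}

\begin{proof}
Let $\|g\|_p=1$. We start with the reduction to one variable used in \cite{GI19}; see
also \cite{Gor26}. Since $A$ has spectral radius at most $\sigma^2$ on $\B^\sigma$, the
function
\[
t\mapsto T^tg=\sum_{n\ge0}\frac{(-t^2/4)^n}{n!\,(d_k/2)_n}A^ng
\]
is entire of exponential type at most $\sigma$. Its norm on $\R$ is at most $1$. The classical
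Bernstein inequality for its derivative of order $2n$ at zero gives
\[
\|A^ng\|_p\le\frac{(d_k/2)_n}{(1/2)_n}\,\sigma^{2n}\le2^{d_k/2}(4\sigma^2)^n,
\]
because $(d_k/2)_n\le2^{d_k/2+n}n!$ and $(1/2)_n\ge2^{-n}n!$.

Consequently, the subharmonic function $\phi(z)=\log\|e^{-zA}g\|_p$, $z\in\C$, is at most
$5d_k$ in the disk $|z|\le z_0:=d_k\sigma^{-2}$. It is nonpositive for
$|\arg z|\le\pi(\frac12-\gamma)$. The map $w=(-z/z_0)^{1/(1+2\gamma)}$ sends the rest of the disk
onto the right half of the unit disk. There the harmonic measure of the semicircle is
$\frac4\pi\operatorname{Re}\arctan w\le\frac4\pi|w|$, so $\phi\le7d_k|w|$. Thus $\phi\le7$ on the
circle $|z|=d_k^{-2\gamma}\sigma^{-2}$, and Cauchy's estimate finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm3}\,(1)}\label{sec5}

Here $k\equiv0$, $1<p\le2$, and we integrate against Lebesgue measure. The main step is a
three circles inequality for the heat flow.

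\begin{proposition}\label{prop-3c}
If $\|g\|_{p'}=1$ and $0<t\le T$, then
$\|H_{p't}\,g\|_{p'}\le\|H_Tg\|_{p'}^{t/T}$.
\end{proposition}

We shall deduce it from the concavity of an extremal problem for holomorphic functions.
This follows the pattern of Berndtsson's curvature theorem \cite{Ber09} and its use in
\cite{BL16}, with the weight $|F|^{p-2}$ as in \cite{BP08}. Applied directly, that method
loses a factor $t^{d/2}$. Lemma~\ref{lem-dbar} recovers it by keeping a term that is usually
discarded from H\"ormander's estimate. A similar gain in a real variance inequality appears
in \cite{CFM04}.

Write $z=x+iy\in\C^d$, $\mathcal T_\rho=\{|y|<\rho\}$, and
\[
w_t(y)=(2\pi t)^{-d/2}e^{-|y|^2/(2t)},\qquad
b=\partial_t\log w_t=\frac{|y|^2}{2t^2}-\frac d{2t}.
\]
Integrals over subsets of $\C^d$ are taken with respect to $dx\,dy$.

\begin{lemma}\label{lem-dbar}
Let $\rho<\infty$, let $F\not\equiv0$ be holomorphic in $\mathcal T_\rho$ with
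$\int_{\mathcal T_\rho}|F|^p<\infty$, and let $\chi\in C_c^\infty(\mathcal T_\rho)$ be real. There is a
holomorphic function $h$ in $\mathcal T_\rho$ such that
\[
\int_{\mathcal T_\rho}|bF-h|^2|F|^{p-2}w_t\le\int_{\mathcal T_\rho}
\Bigl(\frac{|y|^2}{t^3}-\frac{2d}{t^2}\chi(1-\chi)+\frac{|\nabla\chi|^2}t\Bigr)|F|^pw_t .
\]
\end{lemma}

\begin{proof}
By dilation we may take $t=1$. Choose an open ellipsoid $\mathcal O$ with
$\operatorname{supp}\chi\subset\mathcal O\Subset\mathcal T_\rho$, and put
\[
\varphi=\tfrac12|y|^2+\psi,\qquad\psi=(1-\tfrac p2)\log(|F|^2+\varepsilon^2).
\]
In this proof $(\cdot,\cdot)_\varphi$ and $\|\cdot\|_\varphi$ refer to $L^2(\mathcal O,e^{-\varphi})$,
and $\partial_j=\partial/\partial z_j$. The function $\psi$ is plurisubharmonic, and
$\partial_j\db_l\frac12|y|^2$ is $\frac14$ times the identity matrix. By the
Morrey--Kohn--H\"ormander formula \cite[\S2.1]{Hor65},
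\begin{equation}\label{MKH}
\sum_{j,l}\|\db_l\beta_j\|_\varphi^2+\tfrac14\|\beta\|_\varphi^2
\le\|\db\beta\|_\varphi^2+\|\db^*\beta\|_\varphi^2
\end{equation}
for $(0,1)$-forms $\beta\in\operatorname{Dom}\db^*$ that are smooth up to the boundary. Such
forms are dense in $\operatorname{Dom}\db\cap\operatorname{Dom}\db^*$ in the graph norm.

The form $\zeta=\db(bF)$ has coefficients $\zeta_j=\frac i2y_jF$. Let
$\delta_j=-\partial_j+\partial_j\varphi$ be the formal adjoint of $\db_j$, and put
$V_j=\zeta_j+\delta_j(\chi F)$. Since $\chi$ has compact support,
\[
(\zeta,\beta)_\varphi=\sum_j(V_j,\beta_j)_\varphi-\sum_j(\chi F,\db_j\beta_j)_\varphi .
\]
The Cauchy--Schwarz inequality and \eqref{MKH} give
\[
|(\zeta,\beta)_\varphi|^2\le C_\varepsilon\bigl(\|\db\beta\|_\varphi^2+\|\db^*\beta\|_\varphi^2\bigr),
\qquad C_\varepsilon=4\sum_j\|V_j\|_\varphi^2+d\,\|\chi F\|_\varphi^2 .
\]
As $\db\zeta=0$, projecting $\beta$ onto $\ker\db$ yields
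$|(\zeta,\beta)_\varphi|^2\le C_\varepsilon\|\db^*\beta\|_\varphi^2$ on $\operatorname{Dom}\db^*$. By the
Hahn--Banach theorem there is $u$ with $\db u=\zeta$ and $\|u\|_\varphi^2\le C_\varepsilon$. The
function $h=bF-u$ is holomorphic in $\mathcal O$.

To compute $C_\varepsilon$, use $\db_j\zeta_j=-\frac14F$ and $[\db_j,\delta_j]=\partial_j\db_j\varphi$:
\begin{gather*}
(\zeta_j,\delta_j(\chi F))_\varphi=-\frac14\int_{\mathcal O}\chi|F|^2e^{-\varphi},\\
\|\delta_j(\chi F)\|_\varphi^2=
\int_{\mathcal O}\Bigl(|\db_j\chi|^2+\chi^2\bigl(\tfrac14+\partial_j\db_j\psi\bigr)\Bigr)|F|^2e^{-\varphi}.
\end{gather*}
Therefore
\[
C_\varepsilon=\int_{\mathcal O}\Bigl(|y|^2-2d\chi(1-\chi)+|\nabla\chi|^2
+\frac{(4-2p)\chi^2\varepsilon^2|\partial F|^2}{(|F|^2+\varepsilon^2)^2}\Bigr)|F|^2e^{-\varphi},
\]
where $|\partial F|^2=\sum_j|\partial_jF|^2$. The integrand coming from the last term tends to zero
almost everywhere as $\varepsilon\to0$, and it is at most $2\chi^2|F|^{p-2}|\partial F|^2$. This
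majorant is integrable, because $p^2|F|^{p-2}|\partial F|^2$ is the density of the positive Radon
measure $\Delta|F|^p$ on $\{F\ne0\}$. Also $|F|^2e^{-\psi}$ increases to $|F|^p$.

Now let $\varepsilon\to0$ and $\mathcal O\uparrow\mathcal T_\rho$ along a sequence. The functions $h$ are
locally bounded in $L^2$, so a subsequence converges locally uniformly. Dominated convergence
for $C_\varepsilon$ and Fatou's lemma for $\|bF-h\|_\varphi^2$ give the claim.
\end{proof}

Fix $g$ with $\|g\|_{p'}=1$. For $0<\rho\le\infty$ define
\[
M_\rho(t)=\inf\Bigl\{\int_{\mathcal T_\rho}|F|^pw_t\colon
F\text{ is holomorphic in }\mathcal T_\rho,\ \ell(F)=1\Bigr\},\qquad
\ell(F)=\int_{\R^d}Fg\,dx .
\]
Only functions with a finite integral compete. By the submean inequality, restriction to
$\R^d$ is bounded from the Bergman space $\mathcal A^p(\mathcal T_\rho)$ to $L^p(\R^d)$. So $\ell$ is a
bounded functional on this space. Write $M=M_\infty$.

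\begin{lemma}\label{lem-sand}
For $t>0$ we have $0<\|H_{p't/2}\,g\|_{p'}\le M(t)^{-1/p}\le\|H_{t/2}\,g\|_{p'}\le1$.
\end{lemma}

\begin{proof}
Let $F$ compete for $M(t)$, and put $F^\sharp(x)=\int F(x+iy)w_t(y)\,dy$. Then
$\|F^\sharp\|_p^p\le\int|F|^pw_t$. The mean value property for the rotation invariant Gaussian
measure on $\C^d$ gives $F=w_t*F^\sharp=H_{t/2}F^\sharp$ on $\R^d$. Hence
$1=\ell(F)\le\|H_{t/2}g\|_{p'}\|F^\sharp\|_p$, which is the upper bound for $M(t)^{-1/p}$.

For the lower bound we use Beckner's theorem \cite{Bec75}: the Mehler operator, which multiplies
Hermite polynomials of degree $n$ by $(i\sqrt{p-1})^n$, is a contraction from $L^p(\gamma_d)$ to
$L^{p'}(\gamma_d)$, and hence to $L^p(\gamma_d)$. Let $\widehat f\in C_c^\infty$ and $F=H_{p't/2}f$.
This operator maps $v\mapsto f(x+\sqrt{t/(p-1)}\,v)$ to $v\mapsto F(x+i\sqrt t\,v)$, as one checks
on exponentials. Integrating in $x$, we get $\int|F|^pw_t\le\|f\|_p^p$. Therefore
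\[
|\langle f,H_{p't/2}g\rangle|=|\ell(F)|\le M(t)^{-1/p}\|f\|_p .
\]
Such $f$ are dense in $L^p$. Finally, $H_t$ is injective on $L^{p'}$.
\end{proof}

\begin{lemma}\label{lem-conc}
The function $\log M$ is concave on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $1\le\rho<\infty$. On $\mathcal T_\rho$ the weights $w_t$ are bounded above and below, so $M_\rho$ is
positive and continuous, and the infimum is attained by reflexivity. Moreover
$M_\rho(t)\uparrow M(t)$ as $\rho\to\infty$. Indeed, a diagonal sequence of minimizers converges
weakly in each $\mathcal A^p(\mathcal T_\rho)$ to an entire function $F$ with $\ell(F)=1$ and
$\int|F|^pw_t\le\lim M_\rho(t)$.

Fix $t$ in a compact interval $[t_1,t_2]\subset(0,\infty)$, and let $F$ be the minimizer for
$M_\rho(t)$. Consider the probability measure $\mathbb P=|F|^pw_t\,dx\,dy/M_\rho(t)$ on $\mathcal T_\rho$,
and put $\bar b=\int b\,d\mathbb P$ and $b_0=b-\bar b$. Let $\|\cdot\|_F$ be the norm of
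$L^2(\mathcal T_\rho,|F|^{p-2}w_t)$ and $\mathcal H$ its subspace of holomorphic functions. By H\"older's
inequality $\mathcal H$ embeds in $\mathcal A^p(\mathcal T_\rho)$, so it is closed, and $F\in\mathcal H$.
Minimality of $F$ implies
\[
\int h\overline F|F|^{p-2}w_t=M_\rho(t)\,\ell(h),\qquad h\in\mathcal H .
\]
Let $h$ be the orthogonal projection of $b_0F$ onto $\mathcal H$. Since $b_0F\perp F$, we have
$h\perp F$ and $\ell(h)=0$. Thus $F-\tau h$ competes for $M_\rho(t+\tau)$, where $\tau$ is real and
small. The concavity of $u^{p/2}$ and Taylor's formula give
\begin{gather*}
|F-\tau h|^p\le|F|^p+\tfrac p2|F|^{p-2}\bigl(\tau^2|h|^2-2\tau\operatorname{Re}h\overline F\bigr),\\
e^{-\bar b\tau}w_{t+\tau}=w_t\bigl(1+\tau b_0+\tfrac12\tau^2(b_0^2+\partial_tb)+O(|\tau|^3)\bigr),
\end{gather*}
the latter uniformly on $\mathcal T_\rho$. Multiply and integrate. The terms linear in $\tau$ vanish,
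and we get
\[
e^{-\bar b\tau}M_\rho(t+\tau)\le M_\rho(t)+\frac{\tau^2}2
\Bigl(\|b_0F\|_F^2-p\|h\|_F^2+\int(\partial_tb)|F|^pw_t\Bigr)+O(|\tau|^3).
\]
Since $p\ge1$, we have $\|b_0F\|_F^2-p\|h\|_F^2\le\operatorname{dist}(bF,\mathcal H)^2$. Also
$\partial_tb=-|y|^2/t^3+d/(2t^2)$. By Lemma~\ref{lem-dbar}, the expression in parentheses is at most
\[
M_\rho(t)\int\Bigl(\frac{2d}{t^2}\bigl(\chi-\tfrac12\bigr)^2+\frac{|\nabla\chi|^2}t\Bigr)d\mathbb P
\]
for every real $\chi\in C_c^\infty(\mathcal T_\rho)$.

Take $\chi=\frac12\eta(y/\rho)\eta(x/N)$, where $\eta$ is a fixed smooth function supported in the open
unit ball and equal to $1$ on $B_{1/2}$, and let $N\to\infty$. The last integral is then bounded by
a constant times
\[
\mathbb P(|y|\ge\rho/2)\le4\rho^{-2}\int|y|^2d\mathbb P=4\rho^{-2}(2t^2\bar b+td).
\]
Hence, with $C$ depending only on $d,t_1,t_2$,
\begin{equation}\label{touch}
\log M_\rho(t+\tau)\le\log M_\rho(t)+\bar b\tau+C\rho^{-2}(1+|\bar b|)\tau^2+O(|\tau|^3).
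\end{equation}

Suppose that $\log M$ is not concave. Then there are $t_1<t_2$ and a quadratic polynomial $P$ with
$P''>0$ such that $\log M-P$ vanishes at $t_1,t_2$ and is negative somewhere between them. For large
$\rho$, the function $\log M_\rho-P$ attains its minimum over $[t_1,t_2]$ at an interior point $t$. At
this point \eqref{touch} forces $\bar b=P'(t)$ and
$P''\le2C\rho^{-2}(1+\max_{[t_1,t_2]}|P'|)$. This is impossible for large $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-3c}]
The function $\log M$ is concave and nonnegative, so $M(2t)\ge M(2T)^{t/T}$. Apply
Lemma~\ref{lem-sand} at the times $2t$ and $2T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}\,\textup{(1)}]
Let $\|g\|_{p'}=1$, where $g$ annihilates $\B^\sigma$. For $\sigma_1<\sigma$ choose a smooth $\chi$ equal
to $1$ on $[0,\sigma_1^2]$ and to $0$ on $[\sigma^2,\infty)$. Then $\chi(A)g=0$, and \eqref{semi} gives
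\[
\|H_Tg\|_{p'}=\|(I-\chi(A))H_Tg\|_{p'}\le CT^Ne^{-T\sigma_1^2},\qquad T\ge1,
\]
with $C,N$ independent of $T$. Let $T\to\infty$ in Proposition~\ref{prop-3c}, and then let
$\sigma_1\to\sigma$. We obtain $\|H_{p't}g\|_{p'}\le e^{-t\sigma^2}$, which by duality is the first
inequality. The second follows from it and from $f=\lim_{T\to\infty}\int_0^TH_tAf\,dt$.
\end{proof}

\section{Proof of Theorem~\ref{thm3}\,(2)}\label{sec6}

By Proposition~\ref{prop-red}\,(2) and \eqref{doubling}, only the Bernstein inequality has to be
proved. We first assume that $g\ne0$ is a Schwartz function whose ordinary Fourier transform is
supported in $B_\sigma$. Put
\[
U(z)=|g(z)|^p\prod_{a\in R_+}|(a,z)|^{2k(a)},\qquad z\in\C^d,
\]
with the bilinear extension of $(\cdot,\cdot)$. Near each point of $\{U>0\}$ we have $U=|\Psi|^2$ with
$\Psi$ holomorphic, and $|\partial\Psi|^2=\sum_j|\partial_j\Psi|^2$ does not depend on the choice of $\Psi$.

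\begin{lemma}\label{lem-fisher}
We have $\displaystyle\int_{\R^d\cap\{U>0\}}|\partial\Psi|^2\,dx\le\frac{p^2\sigma^2}4\int_{\R^d}U\,dx$.
\end{lemma}

\begin{proof}
We claim that, for every real polynomial $P$ of degree at most $2$,
\begin{equation}\label{psd}
P(\partial)P(\db)U\ge0\quad\text{in the sense of distributions on }\C^d .
\end{equation}
Write $U=\Phi\circ Z$, where $Z$ is the holomorphic map with components $g$ and $(a,z)$, $k(a)>0$, and
$\Phi(w)=\prod_i|w_i|^{p_i}$. By hypothesis all $p_i\ge2$. Hence each factor belongs to
$W^{4,1}_{\rm loc}(\C)$, and $\Phi\in W^{4,1}_{\rm loc}$. Off the coordinate hyperplanes, $\Phi$ is locally
the squared modulus of a holomorphic function. So the matrix
$(\partial^\mu\db^\nu\Phi)_{|\mu|,|\nu|\le2}$ is positive semidefinite almost everywhere. For a mollification
$\Phi_\varepsilon$ this matrix is positive semidefinite everywhere. By the chain rule,
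\[
P(\partial)P(\db)(\Phi_\varepsilon\circ Z)=
\sum_{|\mu|,|\nu|\le2}c_\mu\overline{c_\nu}\,(\partial^\mu\db^\nu\Phi_\varepsilon)\circ Z\ge0,
\]
with holomorphic coefficients $c_\mu$. Letting $\varepsilon\to0$ proves \eqref{psd}.

Let $N(t)=\int_{\C^d}Uw_t$, with $w_t$ as in Section~\ref{sec5}. By the Paley--Wiener theorem,
$U(z)\le C(1+|x|)^{-d-1}(1+|y|)^Ce^{p\sigma|y|}$ for some $C$. Hence
\[
N(0+)=\int_{\R^d}U\,dx,\qquad\limsup_{t\to\infty}\frac{\log N(t)}t\le\frac{p^2\sigma^2}2 .
\]
The same bound allows us to test \eqref{psd} against $w_t(y)$. Take $P(\xi)=\lambda+\sum\xi_j^2$,
$\lambda\in\R$. Both $\sum\partial_j^2$ and $\sum\db_j^2$ act on $w_t$ as
$-\frac14\Delta_y=-\frac12\partial_t$. Thus $\lambda^2N-\lambda N'+\frac14N''\ge0$ for all $\lambda$, that is,
$\log N$ is convex. Its growth at infinity now gives $N'\le\frac12p^2\sigma^2N$ for all $t>0$.

On the other hand, $U$ is subharmonic on $\C^d$, and $\Delta U=4|\partial\Psi|^2$ on $\{U>0\}$. So
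$N'(t)\ge2\int_{\{U>0\}}|\partial\Psi|^2w_t$. Let $t\to0$ and use Fatou's lemma.
\end{proof}

From now on all integrals are over $\R^d$. For a $G$-invariant function $\kappa$ on $R$ put
$\Xi_\kappa=\sum_{a\in R_+}\kappa(a)\,a/(a,x)$. We need Dunkl's identity
\[
|\Xi_\kappa|^2=\sum_{a\in R_+}\frac{\kappa(a)^2|a|^2}{(a,x)^2}.
\]
It holds because the difference of the two sides, multiplied by $\prod_{a\in R_+}(a,x)$, is an
alternating polynomial of degree less than $|R_+|$. Let $\kappa$ be the indicator of $\{k>0\}$ and
$W=|\Xi_\kappa|^2$. Then $W=-\operatorname{div}\Xi_\kappa$ and $|\Xi_k|^2\le K^2W$.

The function $U$ vanishes at least to second order on the walls with $k(a)>0$. Integrating by parts,
\[
\int UW=\int(\nabla U,\Xi_\kappa)\le2\Bigl(\int|\partial\Psi|^2\Bigr)^{1/2}\Bigl(\int UW\Bigr)^{1/2}.
\]
So $\int UW\le p^2\sigma^2\int U$ by Lemma~\ref{lem-fisher}. Since
$\partial\Psi=\Psi\,(\frac p2\nabla g/g+\Xi_k)$, the triangle inequality in $L^2$ gives
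\[
\int|\nabla g|^2|g|^{p-2}v_k\le(1+2K)^2\sigma^2\int U .
\]
Multiply \eqref{lap} by $\overline g|g|^{p-2}v_k$ and integrate. In the first term integrate by parts.
In the others use H\"older's inequality for the $\sigma_a$-invariant measure $(a,x)^{-2}v_k\,dx$. This
yields
\[
\Bigl|\int(\Delta_kg)\,\overline g|g|^{p-2}v_k\Bigr|\le(p-1)\int|\nabla g|^2|g|^{p-2}v_k+2K\int UW,
\]
and therefore
\begin{equation}\label{num}
\bigl|\langle Ag,\overline g|g|^{p-2}\rangle\bigr|\le\bigl((p-1)(1+2K)^2+2Kp^2\bigr)\sigma^2\|g\|_p^p .
\end{equation}

For a general $g\in\B^\sigma$, apply \eqref{num} to $g(x)\eta(\varepsilon x)$, of type $\sigma+\varepsilon$, where
$\widehat\eta\in C_c^\infty(B_1)$ and $\eta(0)=1$. As $A$ is bounded on $\B^{\sigma+1}$, letting
$\varepsilon\to0$ gives \eqref{num} for $g$. Since $L^p$ is smooth, \eqref{num} bounds the numerical
radius of $A$ on $\B^\sigma$. By the Bohnenblust--Karlin theorem \cite{BK55}, the norm of an operator on a
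complex Banach space is at most $e$ times its numerical radius. This completes the proof. \qed

\section{Proofs of Theorems~\ref{thm4}, \ref{thm2} and Corollary~\ref{cor}}\label{sec7}

In this section $k\equiv0$ and we use Lebesgue measure. The construction rests on the fact that sums
of independent random variables are measured in $L^p$, $p<2$, by a norm of type $L^p+L^2$; cf.\
\cite{Ros70}.

\begin{proof}[Proof of Theorem~\ref{thm4}]
Fix a real $m\in C_c^\infty(J)$, $m\ne0$, and $\beta>0$ with
$\beta^2<\min(\lambda,\inf\operatorname{supp}m)$. Put $c=\beta(2-p)$, and let $\eta>0$ be small. Below,
$C$ and $c_0$ denote positive constants depending only on $p$ and $\beta$.

\emph{Step 1: the line.} Let $L=-\partial_x^2+\beta^2$ on $L^2(\R)$ and $\varpi(x)=\min(1,e^{cx/p})$. We
claim that $\mathcal M=\{m(L)u\colon u\in C_c^\infty(\R)\}$ is dense in $L^2(\varpi)$. Suppose that
$h\in L^2(1/\varpi)\subset L^2$ annihilates $\mathcal M$. Then $m(L)h=0$, so $\widehat h$ vanishes on an
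interval. Since $h$ decays exponentially at $-\infty$ in the $L^2$ sense, $\widehat h$ is the $L^2$
boundary value of a function holomorphic in a strip. Hence $h=0$.

Convolution with a test function preserves $\mathcal M$ and maps $L^2(\varpi)$ boundedly into the weighted
Sobolev space $W^{2,2}(\varpi)$. So $\mathcal M$ is dense in $W^{2,2}(\varpi)$ too. Let
$u_N=e^{ix\sqrt{\lambda-\beta^2}}\,\theta(x/N)$, where $\theta$ is smooth, $\theta=1$ on $(-\infty,0]$ and
$\theta=0$ on $[1,\infty)$. Then $u_N\in W^{2,2}(\varpi)$, $|u_N|=1$ on $[-1,0]$, and
$(L-\lambda)u_N\to0$ in $L^2(\varpi)$. Approximating $u_N$, we find $\psi=m(L)u$, $u\in C_c^\infty(\R)$, with
\begin{equation}\label{line}
\int_{-1}^0|\psi|^p\,dx>\frac12,\qquad\|(L-\lambda)\psi\|_{L^2(\varpi)}<\eta .
\end{equation}

\emph{Step 2: radial functions.} Let $\rho=(d-1)/(2\beta)$ and $d\nu=dX/|B_\rho|$ on $\R^d$. Up to a
constant factor, the map
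\[
\mathcal Uv(X)=(|X|/\rho)^{-(d-1)/2}\,v(|X|-\rho)
\]
is unitary from $L^2(-\rho,\infty)$ onto the radial part of $L^2(\R^d)$. Let
$L_d=\mathcal U^{-1}(-\Delta)\mathcal U$, extended by zero to $L^2(\R)$. For $v\in C_c^\infty(\R)$ and large $d$,
\[
L_dv=-v''+\frac{(d-1)(d-3)}{4(\rho+x)^2}\,v,
\]
which tends to $Lv$ in $L^2(\R)$ as $d\to\infty$. Since $C_c^\infty(\R)$ is a core for $L$, we have
$L_d\to L$ in the strong resolvent sense. Therefore, in $L^2(\R)$,
\[
m(L_d)u\to\psi,\qquad v_d:=(L_d-\lambda)m(L_d)u\to(L-\lambda)\psi .
\]
Put $\phi=m(-\Delta)\mathcal Uu=\mathcal U\,m(L_d)u$ and $\phi_1=-(\Delta+\lambda)\phi=\mathcal Uv_d$. These are
Schwartz functions with spectrum in $\{|\xi|^2\in J\}$. Polar coordinates give
\[
\int_{B_\rho}|\mathcal Uv|^p\,d\nu=\frac d\rho\int_{-\rho}^0|v|^p\Bigl(1+\frac x\rho\Bigr)^{c\rho}dx,\qquad
\int_{\R^d\setminus B_\rho}|\mathcal Uv|^2\,d\nu=\frac d\rho\int_0^\infty|v|^2\,dx .
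\]
Here $d/\rho\to2\beta$, and $(1+x/\rho)^{c\rho}$ increases to $e^{cx}$. By H\"older's inequality,
$\int_{-\infty}^0|v|^pe^{cx}dx\le C\|v\|_{L^2(\varpi)}^p$. So \eqref{line} implies, for all large $d$,
\[
\int_{B_\rho}|\phi|^p\,d\nu\ge c_0,\qquad\int_{B_\rho}|\phi_1|^p\,d\nu\le C\eta^p,\qquad
\int_{\R^d\setminus B_\rho}|\phi_1|^2\,d\nu\le C\eta^2 .
\]
Fix such $d$. Let $\phi''$ be the restriction of $\phi_1$ to $B_{\rho'}\setminus B_\rho$, and let
$\phi'=\phi_1-\phi''$. For large $\rho'$ we have $\int|\phi'|^pd\nu\le C\eta^p$ and
$\int|\phi''|^2d\nu\le C\eta^2$.

\emph{Step 3: random translates.} Let $Q$ be the ball about the origin of volume $n|B_\rho|$, with $n$
large. Take independent points $X_1,\dots,X_n$, uniform in $Q$, and independent random signs
$\epsilon_i$. Put
\[
g(X)=\sum_{i=1}^n\epsilon_i\,\phi(X-X_i).
\]
This is a Schwartz function with spectrum in $\{|\xi|^2\in J\}$. Since $p\le2$,
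\begin{gather*}
\Ex\Bigl\|\sum_i\epsilon_i\phi'(\cdot-X_i)\Bigr\|_p^p\le n\|\phi'\|_p^p\le C\eta^p|Q|,\\
\Ex\Bigl|\sum_i\epsilon_i\phi''(X-X_i)\Bigr|^p\le\Bigl(\frac n{|Q|}\|\phi''\|_2^2\Bigr)^{p/2}\le C\eta^p .
\end{gather*}
The last sum vanishes outside $Q+B_{\rho'}$, a set of volume at most $2|Q|$ for large $n$. Hence
$\Ex\|\Delta g+\lambda g\|_p^p\le C\eta^p|Q|$.

For large $n$, the points $X$ with $X+B_\rho\subset Q$ fill at least half of $Q$. For such $X$, consider
the $n$ disjoint events that $X_i$ is the only one of the points lying in $X+B_\rho$. Averaging over the
signs first, we get
\[
\Ex|g(X)|^p\ge\Ex\max_i|\phi(X-X_i)|^p\ge
\Bigl(1-\frac1n\Bigr)^{n-1}\int_{B_\rho}|\phi|^p\,d\nu\ge\frac{c_0}e .
\]
Thus $\Ex\|g\|_p^p\ge c_0|Q|/(2e)$, and some realization satisfies
$\|\Delta g+\lambda g\|_p^p<C\eta^p\|g\|_p^p$. It remains to choose $\eta$ with $C\eta^p\le\varepsilon^p$.
\end{proof}

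\begin{proof}[Proof of Theorem~\ref{thm2}]
The sufficiency of $p\le2$ in (1) and of $p\ge2$ in (2) follows from Theorem~\ref{thm3},
Proposition~\ref{prop-red} and \eqref{doubling}. To prove necessity, suppose that the inequality in
question holds with one constant $C$ for infinitely many $d$.

(1) Let $p>2$. Since $E_1(f)_p\lesssim\E_s(f,1)_p$, Propositions~\ref{prop-mod} and~\ref{prop-sg}\,(1) give
\[
E_1(H_tf)_p\lesssim C\,\Omega_r(H_tf,1)\lesssim Ct^{-r/2}\|f\|_p .
\]
Apply Theorem~\ref{thm4} with the exponent $p'$, $J=(2,3)$ and $\lambda=\varepsilon=1/(4t)$. The resulting $g$
annihilates $\B^1$, and $\|g-H_tg\|_{p'}\le t\|Ag\|_{p'}\le\frac12\|g\|_{p'}$. Hence
\[
\sup_{\|f\|_p=1}E_1(H_tf)_p\ge\frac{\|H_tg\|_{p'}}{\|g\|_{p'}}\ge\frac12 .
\]
For large $t$ this is a contradiction.

(2) Let $p<2$ and $\sigma>1$. Take $g$ from Theorem~\ref{thm4} with $J=(0,1)$ and $\lambda=\sigma^2$. As
$g\in\B^1$, we have $\E_q(g,\sigma)_p\lesssim\sigma^{-r}\|g\|_p$. Integrating the derivative of
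$e^{\lambda t}H_tg$ gives $\|H_{1/\lambda}g-e^{-1}g\|_p\le\varepsilon\|g\|_p$. So, for
$n=\lfloor r/2\rfloor+1$ and small $\varepsilon$,
\[
2^{-n}\|g\|_p\le\|(I-H_{1/\lambda})^ng\|_p\lesssim\Omega_r(g,1/\sigma)
\lesssim\omega_r(g,\sqrt d/\sigma)_p\lesssim C\sigma^{-r}\|g\|_p .
\]
For large $\sigma$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Assume \eqref{EI}. It then holds for complex polynomials with the constant $2C_p$. Let $g$ be a Schwartz
function with spectrum in $B_1$. Put $u_n(x)=g(\sqrt n\,x/10)$, and let $P_n$ be the Taylor polynomial of
$u_n$ of degree $n$. The homogeneous Taylor term of degree $j$ of $g$, and of $\nabla g$, is bounded by
$C_g|x|^j/j!$. For $j\ge n\ge d$,
\[
\frac1{j!}\Bigl(\frac n{100}\Bigr)^{j/2}\bigl\||x|^j\bigr\|_{L^2(\gamma_d)}
\le\Bigl(\frac{3e^2n}{100j}\Bigr)^{j/2}\le2^{-j}.
\]
Hence $u_n-P_n$ and its gradient are $O(\sqrt n\,2^{-n})$ in $L^p(\gamma_d)$. Apply \eqref{EI} to $P_n$,
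multiply by $n^{d/(2p)-1/2}$, and let $n\to\infty$. We obtain $\|\nabla g\|_p\le20C_p\|g\|_p$.

By Stein's theorem on Riesz transforms \cite{Ste83}, $\|(-\Delta)^{1/2}g\|_p\lesssim\|\nabla g\|_p$ with a
constant independent of $d$. If the spectrum of $g$ avoids the origin, then $(-\Delta)^{1/2}g$ is again a
Schwartz function with spectrum in $B_1$. Applying both estimates twice gives
$\|\Delta g\|_p\lesssim C_p^2\|g\|_p$. This contradicts Theorem~\ref{thm4} with $J=(0,1)$, $\varepsilon=1$ and
large $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bec75} W.~Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975), 159--182.

\bibitem{Ber09} B.~Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. \textbf{169} (2009), 531--560.

\bibitem{BL16} B.~Berndtsson and L.~Lempert, \emph{A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan \textbf{68} (2016), 1461--1472.

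\bibitem{BP08} B.~Berndtsson and M.~P\u aun, \emph{Bergman kernels and the pseudoeffectivity of relative canonical bundles}, Duke Math. J. \textbf{145} (2008), 341--378.

\bibitem{BK55} H.~F.~Bohnenblust and S.~Karlin, \emph{Geometrical properties of the unit sphere of Banach algebras}, Ann. of Math. \textbf{62} (1955), 217--229.

\bibitem{CCLZ26} F.~Chen, S.~Chewi, J.~Lu, and M.~S.~Zhang, \emph{Sharp Gaussian divergence and Bernstein--Markov inequalities}, arXiv:2609.32851.

\bibitem{CFM04} D.~Cordero-Erausquelin, M.~Fradelizi, and B.~Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. \textbf{214} (2004), 410--427.

\bibitem{Cow83} M.~Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. \textbf{117} (1983), 267--283.

\bibitem{DD05} F.~Dai and Z.~Ditzian, \emph{Littlewood--Paley theory and a sharp Marchaud inequality}, Acta Sci. Math. (Szeged) \textbf{71} (2005), 65--90.

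\bibitem{DDT08} F.~Dai, Z.~Ditzian, and S.~Tikhonov, \emph{Sharp Jackson inequalities}, J. Approx. Theory \textbf{151} (2008), 86--112.

\bibitem{DP11} Z.~Ditzian and A.~Prymak, \emph{Convexity, moduli of smoothness and a Jackson-type inequality}, Acta Math. Hungar. \textbf{130} (2011), 254--285.

\bibitem{EI20a} A.~Eskenazis and P.~Ivanisvili, \emph{Dimension independent Bernstein--Markov inequalities in Gauss space}, J. Approx. Theory \textbf{253} (2020), 105377.

\bibitem{EI20b} A.~Eskenazis and P.~Ivanisvili, \emph{Polynomial inequalities on the Hamming cube}, Probab. Theory Related Fields \textbf{178} (2020), 235--287.

\bibitem{Gor26} D.~V.~Gorbachev, \emph{Sharp Bernstein--Nikolskii inequalities for polynomials and entire functions of exponential type}, arXiv:2609.32072.

\bibitem{GI19} D.~V.~Gorbachev and V.~I.~Ivanov, \emph{Nikol'skii--Bernstein constants for entire functions of exponential spherical type in weighted spaces}, Trudy Inst. Mat. Mekh. UrO RAN \textbf{25} (2019), no.~2.

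\bibitem{GIT19} D.~V.~Gorbachev, V.~I.~Ivanov, and S.~Yu.~Tikhonov, \emph{Positive $L^p$-bounded Dunkl-type generalized translation operator and its applications}, Constr. Approx. \textbf{49} (2019), 555--605.

\bibitem{GIT20} D.~V.~Gorbachev, V.~I.~Ivanov, and S.~Yu.~Tikhonov, \emph{Sharp approximation theorems and Fourier inequalities in the Dunkl setting}, arXiv:1912.03743.

\bibitem{Hor65} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Kos26} E.~Kosov, \emph{Dimension-free Markov--Bernstein inequalities for product measures}, arXiv:2606.13575.

\bibitem{LP95} V.~A.~Liskevich and M.~A.~Perelmuter, \emph{Analyticity of submarkovian semigroups}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1097--1104.

\bibitem{MN14} M.~Mendel and A.~Naor, \emph{Nonlinear spectral calculus and super-expanders}, Publ. Math. IH\'ES \textbf{119} (2014), 1--95.

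\bibitem{Ros70} H.~P.~Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem{Ros03} M.~R\"osler, \emph{A positive radial product formula for the Dunkl kernel}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2413--2438.

\bibitem{Ste83} E.~M.~Stein, \emph{Some results in harmonic analysis in $\R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. \textbf{9} (1983), 71--73.

\bibitem{Tim58} M.~F.~Timan, \emph{Inverse theorems of the constructive theory of functions in the spaces $L_p$}, Mat. Sb. \textbf{46} (1958), 125--132.

\bibitem{Tim66} M.~F.~Timan, \emph{On Jackson's theorem in $L_p$ spaces}, Ukrain. Mat. Zh. \textbf{18} (1966), 134--137.

\end{thebibliography}

\end{document}
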